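# Real-time portraits of meromorphic vector fields with prescribed zeros on prescribed Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the real-time dynamics of
$$\dot w=f(w)\tag{$*$}$$
for meromorphic vector fields $f$ on compact Riemann surfaces. Fiedler proved that every connected multigraph on the sphere is the blow-up portrait of some rational $f=P/Q$. His construction, like the earlier gluing constructions, chooses the zeros of $f$ to suit the portrait. In higher genus, gluing also chooses the complex structure. We show that both can be prescribed in advance.

On the sphere, *any one fixed numerator* $P$ with $d$ simple zeros realizes all connected multigraphs with $d-2$ edges.

On *any given* compact Riemann surface of genus $g\ge1$, every Morse flow of genus $g$ is realized, with each source and each sink at an individually prescribed point. There is exactly one exception: $g\geq2$ and only two prescribed points, which are exchanged by a hyperelliptic involution.

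## 1 Introduction

### 1.1 Motivation

Solutions of a meromorphic ODE
$$\dot w=f(w),\qquad w\in X,\tag{1.1}$$
on a compact Riemann surface $X$ may reach a pole of $f$ in finite real time. Motivated by Masuda's work on blow-up in complex time [Mas84], Fiedler [Fie25] organizes these blow-up orbits into an embedded graph, the *blow-up portrait*. His main result, [Fie25, Theorem 2.3], realizes every connected multigraph on the sphere as the portrait of a nondegenerate rational ODE. Section 8.2 of that paper raises the question of real-time dynamics on prescribed surfaces of higher genus.

We ask whether the conformal data restrict the portrait at all. Fix $X$ and the zero set of $f$. The reciprocals $1/f$ then range over a single finite-dimensional vector space. We show that this space already contains all Morse flows of the right genus and size, apart from one hyperelliptic exception.

### 1.2 Earlier realization results

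Muciño-Raymundo [Muc02] characterized the real vector fields on surfaces which become meromorphic for a suitably *adapted* complex structure. Branner and Dias [BraDi10] classified polynomial vector fields. Dias and Garijo [DiGa21] characterized the separatrix graphs of all rational ones. For the special class of elliptic Newton flows see [HeTw17].

The general realization method glues flat strips and cylinders and then uniformizes. It does not control the resulting complex structure or the positions of the zeros. The induction in [Fie25] places new zeros in ever smaller clusters. The Hubbard–Masur theorem [HuMa79] does work on a prescribed surface. However, it produces a quadratic differential, which need not be a square, and it realizes a foliation only up to splitting of saddles. We are not aware of an earlier realization of all Morse flows with prescribed conformal data.

Several ingredients below have precedents.

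- Infinitely many bifurcations accumulate when a periodic annulus is broken. This was observed in [MucVa95]; see also [KliRou21].
- Our twist parameters are an oriented version of Dehn–Thurston coordinates [PeHa92]. Linear flows on tori of cylinder twists appear in [SmWe04].
- Differentials with real periods are studied in [GrKr09].
- Connecting trivalent graphs through Hamiltonian ones is a strategy of Caporaso [Cap12], who uses different moves.

### 1.3 Morse flows on surfaces

#### 1.3.1 The Morse properties

Let $F$ be a smooth vector field on a closed, connected, oriented surface of genus $g$.

**1.1 Definition.** We call $F$ *Morse* if its equilibria are hyperbolic, every orbit converges to an equilibrium in each time direction, and no orbit connects a saddle to a saddle. Sources and sinks are called *nodes*. An *equivalence* is an orientation preserving homeomorphism which maps orbits to orbits and preserves the direction of time.

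Let $d\ge2$ count the nodes, and label them $1,\dots,d$. By the Poincaré–Hopf theorem there are
$$d'=2g-2+d$$
saddles. The *portrait* of $F$ has the sources as vertices and the stable manifolds of the saddles as edges. Its faces are the basins of the sinks, which are open discs. A multigraph embedded with disc faces is called a *map*. On the sphere, the maps are just the nonempty connected multigraphs.

Every map is the portrait of a Morse flow, and it determines that flow up to equivalence [Pei73, Nik98]. Morse flows are structurally stable [Pei62].

#### 1.3.2 Lyapunov functions and transverse decompositions

We use the following standard fact; see [Sma61, Mey68] and [Mil65, Theorem 4.1].

**1.2 Proposition.** *Let $F$ be transverse to the boundary of a compact surface $S$. Assume that all equilibria in $S$ are hyperbolic saddles, without saddle-saddle connections in $S$, and that each half-orbit leaves $S$ or converges to a saddle. Prescribe any order of the saddles. Then there is a Morse function $U$ with these properties. Its critical points are the saddles, with increasing values in the prescribed order. It is constant on the entry boundary and on the exit boundary. Off the saddles, $dU(F)>0$.*

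A *piece* is a pair of pants $S$ as in Proposition 1.2 with exactly one saddle. It arises by attaching one 1-handle. Hence it has two entry circles and one exit circle, or vice versa. A *node disc* is a disc with transverse boundary, in which all orbits converge to one hyperbolic node in the appropriate time direction.

**1.3 Definition.** A *transverse decomposition* of a flow is a finite family of disjoint closed transversals $\gamma_k$ which cut the surface into pieces and node discs. Its *type* $\Gamma$ is the following graph. Each piece is a trivalent vertex. Each circle between pieces is an *inner edge*. The boundary of the disc around node $j$ is a *leg* with label $j$.

The graph $\Gamma$ is connected and has first Betti number $g$. It has $d'$ vertices, $d$ labelled legs, and $m=3g-3+d$ inner edges. We call any such trivalent graph a *pants graph*. It is *bridgeless* if no inner edge disconnects it. A *caterpillar* is a pants graph of genus zero whose inner edges form a path. Up to labels there is just one caterpillar with $d$ legs.

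Every Morse flow with $d'\ge1$ has a transverse decomposition. Indeed, remove node discs, apply Proposition 1.2, cut along regular levels between the saddles, and discard redundant parallel circles.

### 1.4 Complex ODE setting

#### 1.4.1 Basic notation

Fix a compact Riemann surface $X$ of genus $g$ and a set $E=\{e_1,\dots,e_d\}$ of $d\ge 2$ distinct points. Let $\Omega$ be the space of meromorphic 1-forms with at most simple poles, all of them in $E$. It has dimension $g+d-1$. Write $\eta_j$ for the residue of $\omega\in\Omega$ at $e_j$.

Let $\Omega^0\subset\Omega$ consist of the forms with all $\eta_j\ne0$ and with $d'$ simple zeros $z_1,\dots,z_{d'}$. By Riemann–Roch, the linear system $|K+E|$ has no base points, where $K$ is the canonical class. Hence $\Omega^0$ is the complement of a proper algebraic subset.

For $\omega\in\Omega^0$, the vector field $f=1/\omega$ has simple zeros at $E$, with $f'(e_j)=1/\eta_j$, and simple poles at the $z_i$. Real-time orbits of (1.1) satisfy $\operatorname{Im}\omega=0$ and $\operatorname{Re}\omega>0$. Using any conformal metric, we regularize $f$ to the smooth vector field $f/(1+|f|^2)$. We call its flow the *flow of $\omega$*.

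The $z_i$ are hyperbolic saddles of this flow. Their stable separatrices are the blow-up orbits of (1.1). The point $e_j$ is a source, sink, or center according as $\operatorname{Re}\eta_j$ is positive, negative, or zero.

Residues with sum zero can be prescribed arbitrarily, and the imaginary parts of holomorphic forms represent all of $H^1(X;\mathbb R)$; see [For81]. Therefore
$$\Omega\to H^1(X\setminus E;\mathbb R),\qquad \omega\mapsto[\operatorname{Im}\omega],\qquad\text{is onto.}\tag{1.2}$$

#### 1.4.2 Periodic orbits and periodic forms

**1.4 Lemma.** *Let $\gamma$ be a closed orbit of $\omega_0\in\Omega^0$, with either orientation. Let $\psi\in\Omega$ and $\delta=\operatorname{Im}\oint_\gamma\psi$. For small $s\geq0$ there are curves $\gamma(s)$, smooth in $s$ and with $\gamma(0)=\gamma$, as follows. If $\delta=0$, they are closed orbits of $\omega_0+s\psi$. If $\delta>0$ and $s>0$, they are transversals, and the flow of $\omega_0+s\psi$ crosses them from left to right.*

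*Proof.* Near $\gamma$ write $\omega_0=dx+\mathrm i\,dy$, with $x\in\mathbb R/\ell\mathbb Z$ and $\gamma=\{y=0\}$. Then $\operatorname{Im}\psi=\pm(\delta/\ell)\,dx+d\varphi$ with single-valued $\varphi$. The sign is that of $dx$ along $\gamma$. Put $\gamma(s)=\{y+s\varphi=0\}$. On this curve, $\operatorname{Im}(\omega_0+s\psi)=\pm s(\delta/\ell)\,dx$. ∎

**1.5 Lemma.** *Let $0\ne\omega_*\in\Omega$. There is $c>0$ such that the following holds for all $\omega\in\Omega^0$ near $\omega_*$. Every closed orbit of period $|\oint\omega|<c$ bounds a disc without saddles.*

*Proof.* Take disjoint closed coordinate discs $B_a$ around the points $a$ of $E$ and the zeros $a$ of $\omega_*$. Take smaller concentric discs $B_a'$. Outside the $B_a'$, the metric $|\omega|$ dominates a fixed metric, uniformly for $\omega$ near $\omega_*$.

The period of an orbit is its $|\omega|$-length. So an orbit of small period cannot cross a collar $B_a\setminus B_a'$. Nor can it avoid all $B_a'$, because it would then lie in a small disc without poles, where $\oint\omega=0$. Hence it lies in some $B_a$. There it bounds a disc containing at most one point of $E$. The indices in that disc sum to $1$, which leaves no room for saddles. ∎

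We call $\omega_0\in\Omega^0$ *periodic* if all $e_j$ are centers, the separatrices of each saddle form two homoclinic loops, and all other nonstationary orbits are closed. The figure-eights of loops then cut $X$ into annuli and $d$ discs. Choose one closed orbit $\gamma_k$ in each. These orbits cut $X$ into pairs of pants, with one saddle each, and discs around the $e_j$. As in Definition 1.3 we obtain a pants graph, the *Reeb graph* of $\omega_0$.

Direct each inner edge $k$ arbitrarily. Let $\sigma_k$ be a path which starts at the tail saddle, runs in its pair of pants to $\gamma_k$, and continues in the next pair of pants to the head saddle. The *height*
$$h_k=\operatorname{Im}\int_{\sigma_k}\omega_0\tag{1.3}$$
does not depend on the path, because $\operatorname{Im}\omega_0$ is exact on each pair of pants and vanishes along $\gamma_k$.

We call $\omega_0$ *$N$-nonresonant* if $n\cdot h\ne0$ for all $n\in\mathbb Z^m$ with $0<|n|\le N$. Here and below, $|\cdot|$ is the maximum norm on integer vectors.

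### 1.5 Outline

Section 2 states the results. Section 3 treats two examples: nonresonant periodic forms on the sphere, and the hyperelliptic obstruction. Section 4 constructs nonresonant periodic forms in positive genus. Section 5 proves the realization theorems. There, small perturbations of a periodic form produce every Morse flow which has a transverse decomposition of the Reeb type. In positive genus, every Morse flow turns out to have every bridgeless type. Section 6 discusses what remains open.

## 2 Main results

### 2.1 Rational ODEs

**2.1 Theorem.** *Fix any polynomial $P$ of degree $d\ge2$ with simple zeros. Prescribe any nonempty connected multigraph $\mathcal C$ on $\mathbb S^2$ with $d-2$ edges. Then there is a polynomial $Q$ of degree $d-2$ such that the regularized flow of $\dot w=P(w)/Q(w)$ is Morse and has blow-up portrait $\mathcal C$, up to an orientation preserving homeomorphism.*

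*Moreover, $P/Q$ can be chosen nondegenerate in the sense of [Fie25, Definition 1.6], with the zeros of $Q$ arbitrarily close to any $d-2$ selected zeros of $P$.*

Thus [Fie25, Theorem 2.3] holds with $P$ chosen *before* the portrait. For instance, the single numerator $P=w^d-1$ serves for all portraits with $d-2$ edges.

### 2.2 Meromorphic ODEs on Riemann surfaces

Call $(X,E)$ *exceptional* if $g\ge2$, $d=2$, and $X$ has a hyperelliptic involution which exchanges $e_1$ and $e_2$.

**2.2 Theorem.** *Let $X$ be any compact Riemann surface of genus $g\ge1$. Let $E=\{e_1,\dots,e_d\}\subset X$, $d\ge2$, and assume that $(X,E)$ is not exceptional. Prescribe any Morse flow $F$ of genus $g$ with $d$ labelled nodes. Then there is a meromorphic vector field $f$ on $X$, with simple poles and with simple zeros exactly at $E$, whose regularized flow is Morse and equivalent to $F$. The equivalence takes node $j$ to $e_j$, for every $j$.*

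*Moreover, $1/f$ can be found in any neighborhood in $\Omega$ of any nonzero holomorphic 1-form.*

The hypothesis is sharp.

**2.3 Theorem.** *For each $g\ge2$ there is a Morse flow of genus $g$, with one source and one sink, which is not equivalent to the flow of any $\omega\in\Omega^0$ on any exceptional pair $(X,E)$.*

Every surface carries non-exceptional sets $E$ of every size $d\geq2$. Theorems 2.1 and 2.2 therefore give the following.

**2.4 Corollary.** *Every Morse flow of genus $g\ge0$ is equivalent to the regularized flow of a meromorphic vector field on every compact Riemann surface of genus $g$.*

*For any lattice $\Lambda$ and any $d\ge2$ distinct points of $\mathbb C/\Lambda$, every map on the torus with $d$ edges is the blow-up portrait of an elliptic function whose zeros are exactly these points.*

## 3 Two examples

### 3.1 The Riccati center with small dipoles

**3.1 Proposition.** *Let $g=0$, $d\ge3$, $N\geq1$. Choose a coordinate with $e_1=0$ and $e_d=\infty$. Every neighborhood of $\omega_*=\mathrm i\,dw/w$ in $\Omega$ contains an $N$-nonresonant periodic form whose Reeb graph is a caterpillar.*

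*Proof.* Choose $\lambda_2,\dots,\lambda_{d-1}>0$ linearly independent over $\mathbb Q$. For small $\varepsilon>0$ put
$$\omega_0=\mathrm i\Big(\frac1w+\varepsilon\sum_{j=2}^{d-1}\frac{\lambda_j}{w-e_j}\Big)dw,\qquad v=\log|w|+\varepsilon\sum_{j=2}^{d-1}\lambda_j\log|w-e_j|.$$
Then $\operatorname{Im}\omega_0=dv$. The $d-2$ zeros of $\omega_0$ are simple. Indexing them by $2\le j\le d-1$, we have
$$z_j=e_j-\varepsilon\lambda_je_j+O(\varepsilon^2),\qquad v(z_j)=\log|e_j|+\lambda_j\,\varepsilon\log\varepsilon+O(\varepsilon).$$
For an integer vector $c\ne0$ we have $c\cdot\lambda\ne0$. Hence, for small $\varepsilon$,
$$\sum_j c_jv(z_j)\ne0\qquad\text{whenever }0<|c|\le3N.\tag{3.1}$$
In particular, the proper function $v$ on $X\setminus E$ has distinct critical values. So $\omega_0$ is periodic.

View $n\in\mathbb Z^m$ as a 1-chain in the Reeb graph, with boundary $c=\partial n$. Then $n\cdot h=\sum c_jv(z_j)$ and $|c|\le3|n|$. The graph is a tree, so $n\neq0$ implies $c\ne0$. Thus (3.1) gives nonresonance.

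A closed orbit which does not separate $0$ from $\infty$ has period $O(\varepsilon)$, by the residue theorem. By Lemma 1.5 it does not belong to an inner edge. All inner edges therefore lie on the path from leg $1$ to leg $d$. ∎

### 3.2 A hyperelliptic obstruction

*Proof of Theorem 2.3.* Consider the map with one vertex and $4g$ half-edges $j\in\mathbb Z/4g$, in cyclic order, where $j$ is joined to $j+2g$. Let corner $j$ lie between the half-edges $j$ and $j+1$. Along a face, corner $j$ is followed by corner $j+2g+1$. Since $2g+1$ is prime to $4g$, there is one face, and the genus is $g$.

Suppose this is the portrait of a Morse flow of $\omega\in\Omega^0$ on an exceptional pair. Write $X$ as $y^2=R(x)$, with $\deg R=2g+2$ and $E$ over $x=\infty$. Then
$$\Omega=\{A(x)\,dx/y:\ \deg A\le g\}.$$
So the hyperelliptic involution $\iota$ satisfies $\iota^*\omega=-\omega$. It exchanges the source with the sink, and stable with unstable separatrices.

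The separatrices cut $X$ into $4g$ open discs, one for each corner. None of the $2g+2$ fixed points of $\iota$ lies on a separatrix. None is a saddle either, since $\iota^*\omega=-\omega$ forces an even order of $\omega$ at fixed points. A nontrivial conformal automorphism of a disc has at most one fixed point. Hence $\iota$ fixes $2g+2$ of the $4g$ discs.

On the other hand, $\iota$ carries the cyclic order of the discs around the source to their cyclic order around the sink. It therefore acts on $\mathbb Z/4g$ as $j\mapsto c\pm(2g+1)j$, for some $c$. The plus sign allows at most $2g$ fixed elements. The minus sign allows at most $\gcd(2g+2,4g)\le4$. Both numbers are less than $2g+2$, a contradiction. ∎

## 4 Generic periodic structure

In this section $g\ge1$, and $(X,E)$ is not exceptional.

**4.1 Proposition.** *Let $\omega_*\ne0$ be holomorphic and $N\geq1$. Every neighborhood of $\omega_*$ in $\Omega$ contains an $N$-nonresonant periodic form with bridgeless Reeb graph.*

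We first show that continuation along loops in $\Omega^0$ induces *all* permutations of the zeros $z_1,\dots,z_{d'}$.

If $g=1$ and $d=2$, the system $|K+E|$ is a branched double cover of the sphere, and the claim is clear. Otherwise it maps $X$ to $\mathbb P^{g+d-2}$, with $g+d-2\ge2$. By Riemann–Roch, two points $p\ne q$ have the same image only if $p+q$ is linearly equivalent to $E$. This is impossible for $d\ge3$. For $d=2$ it forces $\{p,q\}=E$, because $(X,E)$ is not exceptional. Thus $X$ maps birationally onto its image.

The claim now follows from the uniform position lemma [ACGH85, Chapter III, §1]. That lemma states that the monodromy group of the general hyperplane section of an irreducible, nondegenerate, possibly singular complex curve in $\mathbb P^r$, $r\ge2$, is the full symmetric group.

Let $\Omega_c\subset\Omega$ be the real subspace of forms with purely imaginary residues. It contains the holomorphic forms, and it spans $\Omega$ over $\mathbb C$. In particular, $\Omega_c\cap\Omega^0$ is open and dense in $\Omega_c$.

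Choose $\kappa\in\Omega_c$ with residues $\mathrm i$ and $-\mathrm i$ at $e_1$ and $e_2$. After subtracting a holomorphic form, we may assume that all periods of $\kappa$ are real. Then $\operatorname{Im}\kappa=dG$ for a function $G$ on $X\setminus E$.

**4.2 Lemma.** *Let $0\neq c\in\mathbb R^{d'}$ with $\sum c_i=0$. For any local numbering of the zeros, the function*
$$H_c(\omega)=\sum_i c_i\,G(z_i(\omega))$$
*does not vanish identically on any nonempty open subset of $\Omega_c\cap\Omega^0$.*

*Proof.* Suppose it does. Fix a holomorphic form $\xi\ne0$, and put
$$r_i(\omega)=\operatorname{Res}_{z_i}(\kappa\xi/\omega).$$
Under the variation $\omega+\lambda\xi$, with $\lambda\in\mathbb C$, the zero $z_i$ has $\lambda$-derivative $-\xi(z_i)/\omega'(z_i)$ in a local coordinate. Hence
$$H_c(\omega+\lambda\xi)=H_c(\omega)-\operatorname{Im}\Big(\lambda\sum_ic_ir_i(\omega)\Big)+O(|\lambda|^2).$$
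So $\sum c_ir_i=0$ on our open subset of $\Omega_c$. The $r_i$ are holomorphic in $\omega$, and $\Omega_c$ spans $\Omega$. The identity therefore holds on an open subset of $\Omega^0$.

By analytic continuation, it also holds for every permutation of $c$. These permutations span the hyperplane of vectors with sum zero. Thus all $r_i$ are equal.

The 1-form $\kappa\xi/\omega$ is regular at $E$. The residue theorem gives $\sum r_i=0$, so all $r_i$ vanish. Hence $\kappa\xi$ vanishes at the zeros of every $\omega$ in an open set. This is impossible, since $|K+E|$ has no base points. ∎

*Proof of Proposition 4.1.* All forms below are chosen close to $\omega_*$.

*Step 1: periodicity.* Let $I$ be the finite set of $c\in\mathbb Z^{d'}$ with $\sum c_i=0$ and $0<|c|\le3N$. By Lemma 4.2, the forms with $H_c\ne0$ for all $c\in I$ are open and dense in $\Omega_c$. The linear map $\Omega_c\to H^1(X;\mathbb R)$, $\omega\mapsto[\operatorname{Im}\omega]$, is onto. So we can choose such a form $\omega_1$ for which $\operatorname{Im}\omega_1$ has rational periods.

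For real $s$, the forms $\omega_1+s\kappa$ have the same imaginary periods. Using paths which depend continuously on $s$, put
$$V_c(s)=\sum_ic_i\operatorname{Im}\int^{z_i(s)}(\omega_1+s\kappa).$$
The endpoints are zeros of the integrand, so their motion does not contribute to the derivative. Hence $V_c'(0)=H_c(\omega_1)\ne0$. Choose a small $s$ such that all $V_c(s)$, $c\in I$, are irrational. Put $\omega_2=\omega_1+s\kappa$.

For some integer $q\geq1$, the function $\operatorname{Im}\int\omega_2$ is well defined with values in $\mathbb R/q^{-1}\mathbb Z$. Its critical values are distinct, because $I$ contains all differences of two unit vectors. Outside invariant discs around the centers, its levels are compact. Thus $\omega_2$ is periodic.

*Step 2: no bridges.* A bridge corresponds to a separating closed orbit with saddles on both sides. Its period is a sum of residues, multiplied by $2\pi\mathrm i$. This is small, because $\omega_*$ has no residues. Lemma 1.5 excludes such an orbit.

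*Step 3: nonresonance.* Let $0<|n|\le N$. If $\partial n\ne0$, then $\partial n\in I$, and $n\cdot h\equiv V_{\partial n}(s)$ modulo $\mathbb Q$. So $n\cdot h\ne0$.

If $\partial n=0$, then $\sigma(n)=\sum n_k\sigma_k$ is a cycle in $X\setminus E$, and $n\cdot h=\operatorname{Im}\int_{\sigma(n)}\omega_2$. Consider
$$W=\Big\{\psi\in\Omega:\ \operatorname{Im}\oint_{\gamma_k}\psi=0\ \text{ for all inner edges and legs }k\Big\}.$$
The functional $\psi\mapsto\operatorname{Im}\int_{\sigma(n)}\psi$ is nonzero on $W$. Indeed, pick $k$ with $n_k\ne0$. By (1.2) there is a $\psi$ whose imaginary periods are the intersection numbers with $\gamma_k$. It lies in $W$ and gives the value $\pm n_k$.

Choose $\psi\in W$ outside the kernels of these finitely many functionals. Put $\omega_0=\omega_2+t\psi$ with small $t>0$. By Lemma 1.4, all $\gamma_k$ persist as closed orbits. On each pair of pants, $\operatorname{Im}\omega_0$ is the differential of a function which is constant on each boundary circle and has a single critical point, a saddle. The $e_j$ remain centers. So $\omega_0$ is periodic, with the same Reeb graph.

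For $\partial n\ne0$, the inequalities $n\cdot h\neq0$ persist. For $\partial n=0$, the quantity $n\cdot h$ is a nonconstant affine function of $t$, so it is nonzero for small $t>0$. ∎

## 5 Proof of realization theorems 2.1 and 2.2

### 5.1 Proof, up to twisting and reshuffling

We need two propositions. They are proved in Sections 5.2 and 5.3.

**5.1 Proposition (twisting).** *Let the Morse flow $F$ have a transverse decomposition of type $\Gamma$. Then there is an integer $N\geq1$ with the following property. Let $\omega_0$ be any $N$-nonresonant periodic form, on any $(X,E)$, with Reeb graph $\Gamma$. Then there are forms $\omega\in\Omega^0$ arbitrarily close to $\omega_0$ whose flow is Morse and equivalent to $F$. The equivalence takes node $j$ to $e_j$.*

**5.2 Proposition (reshuffling).** *A Morse flow of genus $g\ge1$ with $d$ labelled nodes has a transverse decomposition of every bridgeless type of genus $g$ with $d$ labelled legs.*

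*Proof of Theorem 2.2.* There are finitely many bridgeless types. For each, Proposition 5.2 provides a transverse decomposition of $F$, and Proposition 5.1 provides an integer. Let $N$ be the largest of these integers.

Proposition 4.1 gives an $N$-nonresonant periodic form near the given holomorphic form. Its Reeb graph is bridgeless. Whichever graph it is, Proposition 5.1 applies. ∎

*Proof of Theorem 2.1.* The case $d=2$ is the Riccati equation with a source and a sink. Let $d\ge3$, and let $F$ be a Morse flow with portrait $\mathcal C$.

Order the edges of $\mathcal C$ as follows. First grow a spanning tree from a root, reaching one new vertex with each edge. The remaining edges are non-crossing chords of the disc complementary to the tree. Take them in an order in which each cuts off a single face.

Apply Proposition 1.2 with this order of the saddles. The sublevel sets, together with the source discs, are regular neighborhoods of the successive subgraphs. Each piece of the resulting decomposition is therefore adjacent to a node disc: that of the new vertex, or that of the face cut off. Every vertex of the type carries a leg, so the type is a caterpillar.

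Take $N$ from Proposition 5.1, and $\omega_0$ from Proposition 3.1 with $e_1,e_d$ the two unselected zeros of $P$. Relabel the nodes of $F$ so that the two caterpillars agree. This does not affect $N$. Proposition 5.1 then realizes $F$ by some $\omega$ arbitrarily close to $\omega_*$.

In the original coordinate, $\Omega=\{Q\,dw/P:\deg Q\le d-2\}$. The form $\omega_*$ corresponds to a multiple of $\prod_{j=2}^{d-1}(w-e_j)$. This gives the degree of $Q$ and the location of its zeros. By structural stability, all nearby $Q$ realize $\mathcal C$ as well.

It remains to see that nondegeneracy is dense for fixed $P$. Beyond $\omega\in\Omega^0$ and $\deg Q=d-2$, it requires three things:

1. No $e_j$ lies on a line through two zeros of $Q$.
2. No nontrivial partial sum of the residues has real part zero.
3. For each segment $L$ between two zeros $z,z'$ of $Q$, and each cycle $\lambda$ in $X\setminus E$, the number $\int_L\omega-\int_\lambda\omega$ is not real.

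The first two conditions are open and dense. The number in the third is locally holomorphic in $\omega$. Its derivative in the direction $d\log\frac{w-e_1}{w-e_2}$ is a logarithm of the cross ratio of the four distinct points $z,z',e_1,e_2$, and hence is nonzero. So it is real only on a nowhere dense set. Baire's theorem completes the proof. ∎

### 5.2 Twisting

We prove Proposition 5.1. Direct the inner edges and legs of $\Gamma$ along the flow $F$. Orient each $\gamma_k$ so that $F$ crosses it from left to right.

*Step 1: fluxes and twists.* The separatrices of $F$ meet $\bigcup\gamma_k$ in a finite set $A$, and each circle contains a point of $A$. The transit maps through the pieces take arcs of $\bigcup\gamma_k\setminus A$ onto such arcs, preserving orientation. The arcs form finite chains, each running from a source circle to a sink circle.

Put a length coordinate of total length $1$ on the first arc of each chain, and transport it along the chain. Then $\gamma_k$ has a positive integer length $\delta_k$, and all transit maps preserve length. At each vertex of $\Gamma$, the incoming $\delta_k$ have the same sum as the outgoing ones.

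In each piece, call the circle which is alone on its side, entry or exit, the *trunk*. Call the other two circles *branches*, and fix an order of them. Each branch meets one of the four separatrix segments of the piece. This is its *base point*. The trunk meets two segments. They cut it into two arcs, which correspond to the two branches under the transit map. The base point of the trunk is the initial point of the arc for the first branch.

In length coordinates measured from the base points, the transit map is determined by $\delta$. If the branches have lengths $a$ and $b$, it identifies them by translations with the arcs $(0,a)$ and $(a,a+b)$ of the trunk.

An inner circle $\gamma_k$ carries two base points, one from its tail piece and one from its head piece. Their oriented distance, divided by $\delta_k$, is the *twist* $\theta_k\in\mathbb R/\mathbb Z$. Let $\theta^*\in\mathbb T^m=(\mathbb R/\mathbb Z)^m$ be the twist vector of $F$.

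*Step 2: nearby twists give equivalent flows.* Consider another flow with a transverse decomposition of the same directed type. Assume that its circles carry invariant length coordinates with the same totals $\delta_k$. Let $\theta$ be its twist vector. We claim that there is an open neighborhood $O$ of $\theta^*$ such that $\theta\in O$ implies equivalence to $F$.

For $\theta=\theta^*$, each separatrix reaches a node disc after finitely many transits. On its way it avoids the discontinuities of the transit maps, because there are no saddle-saddle connections. Hence, for $\theta$ near $\theta^*$, each separatrix keeps its itinerary. The points of $A$ move continuously and keep their cyclic orders.

Map corresponding arcs to each other affinely. This gives a homeomorphism between the two systems of circles which commutes with the transit maps. In each piece, take Lyapunov functions with values $0,\tfrac12,1$ at the entry boundary, the saddle, and the exit boundary. Extend the homeomorphism along orbits, preserving these values. Extend it over the node discs by flow time. The result is an equivalence which respects labels.

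*Step 3: choice of $N$.* Take a smooth $\phi\ge0$ on $\mathbb T^m$, with support in $O$ and with integral $1$. Choose $N_0\geq1$ such that $\sum_{|n|>N_0}|\hat\phi(n)|<1$. Put $N=N_0\prod_k\delta_k$.

Let $\omega_0$ be $N$-nonresonant, with heights $h_k$ taken along the directed edges. Put $\nu_k=h_k/\delta_k$. Clearing denominators shows that $n\cdot\nu\ne0$ for $0<|n|\le N_0$. Hence, for every $b\in\mathbb T^m$,
$$\lim_{T\to\infty}\frac1T\int_0^T\phi(b+\tau\nu)\,d\tau=\sum_{n\cdot\nu=0}\hat\phi(n)e^{2\pi\mathrm i\,n\cdot b}>0.\tag{5.1}$$
So the line $b+\tau\nu$ meets $\operatorname{supp}\phi$ for arbitrarily large $\tau$.

*Step 4: breaking the periodic orbits.* From now on, $\gamma_k$ denotes the chosen closed orbits of $\omega_0$ on $X$. Orient them with the tail of $k$ on the left.

The balanced weights $\delta$ are a sum of directed cycles and directed leg-to-leg paths in $\Gamma$. Lift these to closed curves in $X$ and to arcs between points of $E$. Intersection with the lifts defines a class in $H^1(X\setminus E;\mathbb R)$ with value $\delta_k$ on each $\gamma_k$. By (1.2) there is $\psi\in\Omega$ with
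$$\operatorname{Im}\oint_{\gamma_k}\psi=\delta_k\qquad\text{for all inner edges and legs }k.$$

Put $\omega_s=\omega_0+s\psi$ for $0<s\le s_0$, with $s_0$ small. Lemma 1.4 provides transversals $\gamma_k(s)$, crossed in the directions prescribed by $\Gamma$. They cut $X$ into pairs of pants, with one saddle each, and discs around the $e_j$. Each $e_j$ is now a hyperbolic node, because $\operatorname{Re}\eta_j=\pm s\delta_j/2\pi$.

None of these parts contains a closed orbit or a homoclinic loop. Indeed, $\operatorname{Im}\omega_s$ integrates to zero along such a simple closed curve, so the curve is not parallel to a boundary circle. It would therefore bound a disc without poles of $\omega_s$. On that disc the nonconstant harmonic function $\operatorname{Im}\int\omega_s$ would have constant boundary values, which is impossible.

By the Poincaré–Bendixson theorem, the $\gamma_k(s)$ thus form a transverse decomposition of directed type $\Gamma$. The closed form $s^{-1}\operatorname{Im}\omega_s$ provides invariant length coordinates with totals $\delta_k$. Let $\theta(s)$ be the twist vector.

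*Step 5: expansion of the twists.* For an inner edge $k$, define a path $\sigma_k(s)$ as follows. It runs from the tail saddle along a separatrix to the tail base point on $\gamma_k(s)$. It continues along $\gamma_k(s)$ to the head base point, and then along a separatrix to the head saddle. Only the middle part contributes to the integral of $\operatorname{Im}\omega_s$. Hence
$$\theta_k(s)=\frac1{s\delta_k}\operatorname{Im}\int_{\sigma_k(s)}\omega_s\pmod 1.$$
The separatrix segments inside each piece depend continuously on $s\in(0,s_0]$. So we can choose $\sigma_k(s)$ continuously on that interval.

The circles and the saddles depend smoothly on $s\in[0,s_0]$, including $s=0$. Let $\chi_s$ be a smooth isotopy of $X$ which fixes $E$, starts at the identity, and follows the circles and saddles. The homotopy class of $\chi_s^{-1}\sigma_k(s)$ in $X\setminus E$, relative to its endpoints, is independent of $s>0$. It is represented by a fixed path $\sigma_k$ of the kind used in (1.3).

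The function $s\mapsto\operatorname{Im}\int_{\chi_s\sigma_k}\omega_s$ is smooth on $[0,s_0]$, and its value at $s=0$ is $h_k$. Therefore
$$\theta(s)=s^{-1}\nu+b+O(s)\tag{5.2}$$
for some constant $b\in\mathbb T^m$.

By (5.1) and (5.2), we have $\theta(s)\in O$ for arbitrarily small $s>0$. For these $s$, Step 2 shows that the flow of $\omega_s$ is equivalent to $F$. Its equilibria are hyperbolic, so it is Morse. This proves Proposition 5.1. ∎

### 5.3 Reshuffling

Let $Z$ be a simple cycle with $r\ge1$ vertices in a pants graph. Each of these vertices has one half-edge outside $Z$, its *attachment*. A *reshuffle* along $Z$ reattaches these $r$ half-edges to $Z$ in another cyclic order. The inverse of a reshuffle is again a reshuffle. Reshuffles preserve bridgelessness, since the graph obtained by contracting $Z$ does not change.

**5.3 Lemma.** *Let $F$ have a transverse decomposition of type $\Gamma$, and let $Z$ be a cycle in $\Gamma$. Then every reshuffle along $Z$, including the trivial one, is the type of a transverse decomposition of $F$. The new decomposition can be chosen so that the flow directs $Z$ cyclically.*

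*Proof.* Let $\gamma_1,\dots,\gamma_r$ be the circles of the edges of $Z$. Glue the $r$ pieces of $Z$ along these circles only. The result $T$ is a torus with $r$ holes $b_1,\dots,b_r$. Number the saddles so that $z_i$ lies in the piece with boundary $b_i$, and $\gamma_i$ lies between $z_i$ and $z_{i+1}$. Indices are taken modulo $r$.

*A circle-valued Lyapunov function.* Take a Lyapunov function on each piece. Near each boundary circle, normalize it to be a constant plus the flow time from that circle. The differentials fit together to a closed 1-form $\alpha_0$ on $T$. It vanishes along all $\gamma_i$ and $b_i$, and it satisfies $\alpha_0(F)>0$ off the saddles.

Cap the holes to obtain a closed torus. There the $\gamma_i$ are parallel essential circles, which we now orient alike. Hence there is a closed 1-form $\beta$ which is positive along each $\gamma_i$, with period $1$. Subtracting exact forms supported in small discs, we make $\beta$ vanish near the saddles and the caps.

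Let $\sigma_i$ be a path from $z_i$ through $\gamma_i$ to $z_{i+1}$. Let $\beta_i$ be a closed 1-form with $\int_{\sigma_i}\beta_i=1$ and $\int_{\sigma_j}\beta_i=0$ for $j\neq i$. We choose it with support in a thin annulus parallel to $\gamma_i$ and disjoint from it. Put
$$\alpha=\alpha_0+\varepsilon\beta+\sum_it_i\beta_i,\qquad 0\le t_i<\varepsilon.$$
For small $\varepsilon>0$ we still have $\alpha(F)>0$ off the saddles.

Take distinct $a_1,\dots,a_r\in\mathbb R/\mathbb Z$ in the desired cyclic order. Choose the $t_i$ such that
$$\varepsilon^{-1}\int_{\sigma_i}\alpha\equiv a_{i+1}-a_i\pmod1.$$
The group $H_1(T)$ is generated by $\gamma_1$, the $b_i$, and $\sum\sigma_i$. So all periods of $\alpha$ lie in $\varepsilon\mathbb Z$. Thus $\alpha=\varepsilon\,dU$ for a Morse function $U:T\to\mathbb R/\mathbb Z$ with $U(z_i)=a_i$. It increases along $F$, it is constant on each $b_i$, and it maps each $\gamma_i$ diffeomorphically onto $\mathbb R/\mathbb Z$.

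*Its level curves.* The critical values of $U$ are distinct. Regular level curves of $U$ therefore give a new transverse decomposition of $T$. Its graph is the Reeb graph of $U$, the space of connected components of levels. This graph has $r$ trivalent vertices and the legs $b_i$. There are two kinds of regular level curves.

A level curve which meets some $\gamma_i$ crosses it exactly once. It is thus non-separating, and it also crosses $\gamma_1$, which is homologous to $\gamma_i$ in the capped torus.

A level curve which misses all $\gamma_i$ lies in an old piece. It cannot bound a disc, since $U$ has no interior extrema. It cannot be parallel to a $\gamma_i$, since its $\alpha$-period is zero. So it is parallel to some $b_i$. The annulus between the two contains no saddle, by the index formula. The curve therefore belongs to the leg $b_i$.

Consequently, $\gamma_1$ projects to an embedded cycle of the Reeb graph which contains all inner edges. On this cycle, $U$ is a homeomorphism onto $\mathbb R/\mathbb Z$. The vertices thus occur in the cyclic order of the $a_i$, and the flow directs the cycle.

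Finally, the level curves of the leg $b_i$ are separating, so they miss all $\gamma_j$. They stay in the old piece of $z_i$. Hence that leg is attached at $z_i$, as required. ∎

A cycle is *Hamiltonian* if it contains all vertices.

**5.4 Lemma.** *Every Morse flow $F$ of genus $g\ge1$ has a transverse decomposition whose type has a Hamiltonian cycle.*

*Proof.* Every type has a cycle, since $g\geq1$. Among all transverse decompositions of $F$, choose one with a cycle $Z$ of maximal length. By Lemma 5.3 we may assume that $Z$ is directed.

Suppose $Z$ is not Hamiltonian. Then some edge $k$ joins a piece $\Pi$ on $Z$ to a piece $\Pi'$ off $Z$. Reversing time if necessary, assume that the flow passes from $\Pi'$ into $\Pi$. The entry circles of $\Pi$ are then $\gamma_k$ and a circle $\gamma_{\rm in}$ of $Z$. Its exit circle $\gamma_{\rm out}$ belongs to $Z$.

Glue $\Pi$ and $\Pi'$ along $\gamma_k$ to a sphere $S$ with four holes. One stable separatrix of the saddle $z\in\Pi$ enters $S$ through $\gamma_{\rm in}$. The other passes through $\gamma_k$. It does not come from the saddle of $\Pi'$, so it enters $S$ through an entry circle $\gamma'$ of $\Pi'$.

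Apply Proposition 1.2 to $S$, with $z$ first. A level between the two saddles contains a transversal $\tilde\gamma$ which, together with $\gamma_{\rm in}$ and $\gamma'$, bounds a piece containing $z$. The rest of $S$ is a piece which contains the other saddle and has $\gamma_{\rm out}$ in its boundary.

Replace $\gamma_k$ by $\tilde\gamma$. The cycle now runs through $\gamma_{\rm in}$, $\tilde\gamma$, and $\gamma_{\rm out}$, and it has gained a vertex. This contradicts maximality. ∎

**5.5 Lemma.** *For $g\ge1$, every bridgeless pants graph can be changed by reshuffles into one with a Hamiltonian cycle. Any two pants graphs with Hamiltonian cycles, of the same genus and with the same labelled legs, differ by one reshuffle.*

*Proof.* Among all graphs reachable by reshuffles, choose one with a cycle $Z$ of maximal length. Suppose an edge joins a vertex $u\in Z$ to a vertex off $Z$. This edge is not a bridge. So it begins a path, of length at least two, which first returns to $Z$ at some vertex $u'$. Since $u$ has only one attachment, $u'\ne u$.

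Reshuffle so that $u$ and $u'$ become neighbors on $Z$. Replace an edge of $Z$ between them by that path. This gives a longer cycle, a contradiction.

The $d'=2g-2+d$ attachments of a Hamiltonian cycle are the $d$ legs and the ends of $g-1$ chords. Their cyclic order determines the graph. This proves the second claim. ∎

*Proof of Proposition 5.2.* By Lemma 5.3, the set of types of $F$ is closed under reshuffles. By Lemma 5.4, it contains a graph with a Hamiltonian cycle. By Lemma 5.5, it therefore contains all such graphs, and then all bridgeless ones. ∎

This completes the proofs of Theorems 2.1 and 2.2.

## 6 Discussion

### 6.1 Moduli

Fix a Morse flow $F$ of genus $g\geq1$ with labelled nodes. Consider all triples $(X,E,f)$ which realize $F$. By Theorem 2.2, forgetting $f$ maps this family *onto* the moduli space of $d$-pointed curves, for every $d\ge3$. For $d=2$, only exceptional pairs can be missed. Forgetting $E$ as well always gives a map onto the moduli space of curves.

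The construction is perturbative. In positive genus, all portraits accumulate at every nonzero holomorphic form. On the sphere, they all accumulate at a Riccati center. We have no estimate for the first successful parameter $s$ in (5.2).

### 6.2 Open problems

On the sphere, Theorem 2.1 prescribes the set of zeros, but not which vertex or face of the portrait sits at which zero. Trees have no cycles, so reshuffling is unavailable. We do not know whether all labellings can be realized for every numerator $P$.

On exceptional pairs, Section 3.2 shows that every Morse flow is reversed by an involution with $2g+2$ fixed points. We have not shown that all Morse flows with this symmetry occur on every exceptional pair.

## References

[ACGH85] E. Arbarello, M. Cornalba, P.A. Griffiths, J. Harris. *Geometry of Algebraic Curves I.* Springer, New York 1985.

[BraDi10] B. Branner and K. Dias. Classification of complex polynomial vector fields in one complex variable. *J. Difference Equ. Appl.* **16** (2010), 463–517.

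[Cap12] L. Caporaso. Geometry of tropical moduli spaces and linkage of graphs. *J. Combin. Theory Ser. A* **119** (2012), 579–598.

[DiGa21] K. Dias and A. Garijo. On the separatrix graph of a rational vector field on the Riemann sphere. *J. Differential Equations* **282** (2021), 541–565.

[Fie25] B. Fiedler. Real-time blow-up and connection graphs of rational vector fields on the Riemann sphere. arXiv:2504.20503 (2025).

[For81] O. Forster. *Lectures on Riemann Surfaces.* Springer, New York 1981.

[GrKr09] S. Grushevsky and I. Krichever. The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces. *Surv. Differ. Geom.* **14** (2009), 111–129.

[HeTw17] G.F. Helminck and F. Twilt. Newton flows for elliptic functions II. Structural stability: classification and representation. *Eur. J. Math.* **3** (2017), 691–727.

[HuMa79] J. Hubbard and H. Masur. Quadratic differentials and foliations. *Acta Math.* **142** (1979), 221–274.

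[KliRou21] M. Klimeš and C. Rousseau. Remarks on rational vector fields on $\mathbb{CP}^1$. *J. Dyn. Control Syst.* **27** (2021), 293–320.

[Mas84] K. Masuda. Analytic solutions of some nonlinear diffusion equations. *Math. Z.* **187** (1984), 61–73.

[Mey68] K.R. Meyer. Energy functions for Morse Smale systems. *Amer. J. Math.* **90** (1968), 1031–1040.

[Mil65] J. Milnor. *Lectures on the h-Cobordism Theorem.* Princeton University Press 1965.

[Muc02] J. Muciño-Raymundo. Complex structures adapted to smooth vector fields. *Math. Ann.* **322** (2002), 229–265.

[MucVa95] J. Muciño-Raymundo and C. Valero-Valdés. Bifurcations of meromorphic vector fields on the Riemann sphere. *Ergodic Theory Dynam. Systems* **15** (1995), 1211–1222.

[Nik98] I. Nikolaev. Graphs and flows on surfaces. *Ergodic Theory Dynam. Systems* **18** (1998), 207–220.

[PeHa92] R.C. Penner and J.L. Harer. *Combinatorics of Train Tracks.* Princeton University Press 1992.

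[Pei62] M.M. Peixoto. Structural stability on two-dimensional manifolds. *Topology* **1** (1962), 101–120.

[Pei73] M.M. Peixoto. On the classification of flows on 2-manifolds. In *Dynamical Systems (Salvador 1971)*, Academic Press, New York 1973, 389–419.

[Sma61] S. Smale. On gradient dynamical systems. *Ann. of Math.* **74** (1961), 199–206.

[SmWe04] J. Smillie and B. Weiss. Minimal sets for flows on moduli space. *Israel J. Math.* **142** (2004), 249–260.
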